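# Exact Threshold for Avalanches in Many-Body Localized Constrained Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small thermal region can destroy many-body localization by absorbing its neighbors one after another. In constrained spin chains this avalanche has been studied numerically on up to 31 sites. We derive bounds that hold at every length. For a chain of local integrals of motion whose Hilbert space grows as $\lambda^L$, and whose couplings to the bath decay with distance as $\alpha^x$, we prove that no finite bath starts an avalanche when $\alpha^2\lambda<1$. For $\lambda=2$, this proves that typical eigenstates of the quantum sun model are localized up to the conjectured critical point $1/\sqrt2$. The threshold is optimal: above it, we construct a coupling whose avalanche ratio is exponentially large in the bath size. We also prove that two microscopic chains proposed by Lu, and all constrained chains of polynomial dimension, remain localized at every coupling strength and with any finite bath. For general chains we prove a stability criterion in terms of the Lindblad relaxation rate.

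## I. Introduction

An isolated interacting system usually loses all local memory of its initial state. Many-body localization (MBL) is the main proposed exception. In this phase, strong disorder produces local integrals of motion (LIOMs) that store the memory forever. Imbrie's argument for MBL [1] has recently been completed [2,3], but for ordinary disorder distributions it still assumes a bound on level spacings.

The main threat to MBL is the avalanche [4,5]. A thermal region absorbs nearby spins, its level spacing shrinks, and it can then absorb more distant spins. If the couplings decay as $\alpha^x$, a golden-rule estimate places the transition at $\alpha=1/\sqrt2$. Numerics on the quantum sun model support this value [6]. De Roeck and Hannani proved localization of that model for $\alpha<1/8$ [7]. The analogous threshold has been reached rigorously in the ultrametric ensemble, where all matrix elements are independent Gaussians [8]. For microscopic chains, stability is tested by comparing a Lindblad relaxation rate with $4^{-L}$ [9,10], which is again a heuristic criterion.

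Constraints slow the growth of the Hilbert space and so change this competition [11,12]. Lu [13] coupled constrained chains to a bath and introduced the avalanche ratio $\phi$, the influenced length divided by the bath size. Extrapolated exact diagonalization gave $\phi\approx2$ for the PXP model and $\phi\gtrsim5$ for an engineered chain, Model II. Two other chains, Models III and IV, showed no thermal phase. That work left open whether a finite bath can affect an infinite chain.

In this paper we determine the exact threshold below which $\phi$ is bounded for every bath, for constrained chains written in terms of LIOMs. We then prove that Models III and IV have neither a thermal phase nor avalanches. None of the proofs assumes eigenstate thermalization or a bound on level spacings. Table I summarizes the results for the six models of Ref. [13].

| Model | Growth $\lambda$ | LIOM threshold $\lambda^{-1/2}$ | Microscopic chain with a finite bath |
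|---|---|---|---|
| Heisenberg | 2 | 0.707 | stable if $\Gamma\ll4^{-L}$ |
| PXP | 1.618 | 0.786 | stable if $\Gamma\ll2.62^{-L}$ |
| I | 1.466 | 0.826 | stable if $\Gamma\ll2.15^{-L}$ |
| II | 1.325 | 0.869 | stable if $\Gamma\ll1.76^{-L}$ |
| III | 1.194 | 0.915 | localized and stable for all $J$ |
| IV | dimension $\asymp L^3$ | – | localized and stable for all $J$ |

*Table I. Summary of results. The rate $\Gamma$ is defined in Section V.*

Section II introduces the observables and an averaging lemma. Section III establishes the threshold, Section IV treats strong constraints, and Section V treats the Lindblad criterion. The longer proofs are in the appendices.

## II. Single-spin observables of constrained chains

A constraint is a list of allowed words of $n$ consecutive spins. Let $d_j$ be the number of allowed configurations of length $j$, with $d_j=2^j$ for $j<n$. A chain of length $L$ is coupled to a bath of dimension $N$, so the total dimension is $D=Nd_L$. The Hamiltonian is

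$$H=\frac12\sum_{i=1}^L h_i\sigma_i^z+K .\tag{1}$$

The $h_i$ are independent and uniform on $[-\bar h_i,\bar h_i]$, with $1/5\le\bar h_i\le1$. This range contains the bath and chain values of Ref. [13]. The Hermitian operator $K$ is independent of the fields. The microscopic constrained chains have

$$K=\frac12\sum_i J_i\,P^{\mathcal C}\sigma_i^xP^{\mathcal C}+H_B+H_c ,\tag{2}$$

where $P^{\mathcal C}$ imposes the constraint, $H_B$ acts on the bath, and $H_c$ couples the bath to the chain.

We write $\|A\|_{\rm HS}^2=\operatorname{tr}A^\dagger A$ and $\|A\|_2^2=\|A\|_{\rm HS}^2/D$. The disorder average is $\mathbb E$. The positive constants $C$ and $c$ never depend on $L$ or $N$.

Summing over an orthonormal eigenbasis of $H$, we define

$$M_x=\frac1D\sum_\psi\langle\psi|\sigma_x^z|\psi\rangle^2,\qquad \mathrm{Var}_x=M_x-\bar\sigma_x^2,\qquad \bar\sigma_x=\frac{\operatorname{tr}\sigma_x^z}{D}.\tag{3}$$

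Thus $\mathrm{Var}_L$ is the square of the diagnostic $\mathrm{std}(\sigma^z)$ of Ref. [13], evaluated over the whole spectrum instead of 100 central states. Almost surely $\sigma^z_x$ is a scalar on each eigenspace (Appendix A). Hence $M_x$ does not depend on the eigenbasis and equals the long-time average of the infinite-temperature autocorrelation of $\sigma_x^z$. That autocorrelation is at least $2M_x-1$ at all times.

Fix a small tolerance. Let $L_{\rm influ}$ be the largest $L$ for which the bath lowers $\mathbb E\,\mathrm{Var}_L$ by more than this tolerance. When $d_j\asymp\lambda^j$, we define the bath size and the avalanche ratio by

$$L_{\rm th}=\ln N/\ln\lambda,\qquad \phi=L_{\rm influ}/L_{\rm th}.$$

For a reference configuration $s$, let $n_i$ project onto the configurations that differ from $s$ at site $i$. Two independent measurements of a spin disagree with probability $(1-\langle\sigma^z\rangle^2)/2$. Therefore

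$$1-M_x=\frac2D\sum_{v}\sum_\psi|\langle v|\psi\rangle|^2\,\|n_x\psi\|^2 ,\tag{4}$$

where $v=|s\rangle\otimes|b\rangle$ runs over the product basis and $n_x$ refers to $s$.

Once $s$ is chosen, we subtract its field energy from $H$. The field term then becomes $\sum_i\pm h_in_i$. For a set of sites $I$, we call a vector *$I$-flipped* if it lies in the range of $\sum_{i\in I}n_i$. The average over the fields in $I$ is $\mathbb E_I$.

**Lemma 1.** The following bounds hold with $C$ depending only on $|I|$.

(a) Let $R$ be a diagonal projector with $I$-flipped range. Let $u(E)$ be a matrix with $I$-flipped columns that does not depend on the fields in $I$. Then

$$\mathbb E_I\sum_\psi\|R\psi\|^2\min\{1,\|u(E_\psi)^\dagger\psi\|^2\}\le C\int dE\,\min\{\operatorname{rank}R,\ \|u(E)\|_{\rm HS}^2\}.$$

(b) For $I$-flipped unit vectors $a,b$ and almost every $E$,
$$\mathbb E_I|\langle a|(H-E)^{-1}|b\rangle|^{1/2}\le C.$$
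The same holds for $H$ restricted to any set of configurations.

Part (b) is the standard fractional-moment bound [14,15]. Part (a) builds on spectral averaging [15,16]. It involves only the rank of $R$ and not the total dimension, which makes our bounds uniform in $L$.

We need two more elementary facts. For a diagonal projector $P$, let $G_P(E)$ be the inverse of $PHP-E$ on the range of $P$, and let $T=(1-P)HP$. The eigenvalue equation gives

$$P\psi=-G_P(E_\psi)\,T^\dagger\psi .\tag{5}$$

Also, for $a_k\ge0$, subadditivity of the minimum gives

$$\int dE\,\min\Big\{\rho,\ \sum_k\frac{a_k^2}{(E-E_k)^2}\Big\}\le4\sqrt\rho\,\sum_ka_k .\tag{6}$$

## III. Avalanches of constrained LIOM chains

Avalanche theory describes the localized region by its LIOMs, with independent random fields [4,5]. In this section the $\sigma_i^z$ in Eq. (1) are those LIOMs, so $M_x=1$ without the bath. The operator $K$ may contain any bath Hamiltonian, any diagonal interactions and any multi-spin flips. We use only the two quantities

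$$\Gamma_m=\|[K,\sigma_m^z]\|_2^2,\qquad D_j=Nd_{j-1}.$$

The first is the golden-rule scale for flipping spin $m$. The second is the dimension the bath would have after absorbing all spins before $j$.

**Theorem 1.** There is an absolute constant $C$ such that, for every constraint, every $K$ and every $x\le L$,

$$\mathbb E(1-M_x)\le C\sum_{x\le j\le m\le L}(m-j+2)\sqrt{D_j\Gamma_m}.\tag{7}$$

In particular, suppose that $d_j\le C\lambda^j$ with $\lambda>1$, and that $\Gamma_m\le g^2\alpha^{2m}$ with $\alpha^2\lambda<1$. Then, uniformly in $L$,

$$\mathbb E(1-M_x)\le C'g\sqrt N\,(\alpha^2\lambda)^{x/2}.\tag{8}$$

*Proof.* Let $\tau$ be a configuration of the sites $j,\dots,L$. Let $P_\tau$ project onto the states that agree with $\tau$. Let $Q_m$ project onto the states whose last disagreement with $\tau$ is at site $m\ge j$. The rank of $Q_j$ is at most $D_j$.

Two configurations that differ at $x$ have a last disagreement at some $j\ge x$. Equation (4) therefore gives

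$$1-M_x\le\frac2D\sum_{j\ge x}\sum_\tau\sum_\psi\|P_\tau\psi\|^2\|Q_j\psi\|^2 .\tag{9}$$

Fix $j$ and $\tau$. The weights $\omega_m=[(m-j+1)(m-j+2)]^{-1}$ sum to at most one. Define

$$u_m(E)=\omega_m^{-1/2}\,Q_mKP_\tau\,G_{P_\tau}(E).$$

By Eq. (5), the Cauchy–Schwarz inequality and $\|P_\tau\psi\|\le1$,

$$\|P_\tau\psi\|^2\le\sum_{m\ge j}\min\{1,\|u_m(E_\psi)^\dagger\psi\|^2\}.$$

Take a reference configuration that extends $\tau$, and take $I=\{j,m\}$. Both $Q_j$ and $u_m$ have $I$-flipped range, and $u_m$ does not depend on $h_j$ or $h_m$. Let $\varphi$ run over the eigenvectors of $P_\tau HP_\tau$ in the range of $P_\tau$. Then

$$\|u_m(E)\|^2_{\rm HS}=\frac1{\omega_m}\sum_\varphi\frac{\|Q_mK\varphi\|^2}{(E-E_\varphi)^2}.$$

Lemma 1(a) and Eq. (6) now give

$$\mathbb E\sum_\psi\|P_\tau\psi\|^2\|Q_j\psi\|^2\le C\sum_{m\ge j}\sqrt{D_j/\omega_m}\;\mathbb E\sum_\varphi\|Q_mK\varphi\| .$$

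There are $D$ pairs $(\tau,\varphi)$. Every matrix element of $Q_mKP_\tau$ flips spin $m$, so

$$\sum_{\tau,\varphi}\|Q_mK\varphi\|^2\le\tfrac14\|[K,\sigma^z_m]\|^2_{\rm HS}=\tfrac14D\Gamma_m .$$

Hence $\sum_{\tau,\varphi}\|Q_mK\varphi\|\le D\sqrt{\Gamma_m}/2$. Substituting into Eq. (9) proves Eq. (7). Summing the geometric series gives Eq. (8). ∎

Below the threshold, a finite bath therefore influences only a finite part of an infinite chain, and

$$\phi\le\frac{\ln\lambda}{\ln[1/(\alpha^2\lambda)]}+O(1/L_{\rm th}).\tag{10}$$

The leading term is the value predicted by the heuristic argument of Ref. [4].

The quantum sun model has $\lambda=2$ and $\Gamma_m\le\alpha^{2m}$, so Eq. (8) applies for all $\alpha<1/\sqrt2$. The theorem of Ref. [7] controls every eigenstate, for $\alpha<1/8$. Equation (8) controls all but an exponentially small fraction of the eigenstates, throughout the conjectured localized phase.

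We next show that the threshold cannot be improved.

**Theorem 2.** Suppose $d_j\asymp\lambda^j$ with $\lambda>1$. For every $N$, $L$ and $g>0$ there is a $K$, independent of the fields and with $\|K\|\le g$, such that

$$\Gamma_m\le Cg^2\,\frac{m+\ln N}{N\lambda^m}\quad\text{for all }m,\qquad \mathbb E\,\mathrm{Var}_L\le C\Big(\frac{L}{g^2}\Big)^{1/4}+\frac{C}{\sqrt D}.$$

The construction makes the bath and the spins into the digits of a counter. The counter is driven by the linear spectrum familiar from quantum clocks and the SLAC lattice derivative [17].

*Proof.* Order the basis lexicographically by $(s_L,\dots,s_1,b)$, and place it on a ring $a\in\mathbb Z_D$. Let $|p\rangle$, with $0\le p<D$, be the plane waves on this ring, and set

$$K=\frac gD\sum_pp\,|p\rangle\langle p| .$$

Between points at ring distance $\delta\ge1$, the matrix element has modulus $g/[2D\sin(\pi\delta/D)]\le g/(4\delta)$.

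States with the same $s_m,\dots,s_L$ form an arc, and there are at most $d_{L-m+1}$ such arcs. Put $\beta=d_{L-m+1}/D\le C/(N\lambda^m)$. At most $2D\min\{1,\delta\beta\}$ ordered pairs at distance $\delta$ differ at site $m$. Thus

$$\Gamma_m\le\frac{g^2}2\sum_{\delta\ge1}\frac{\min\{1,\delta\beta\}}{\delta^2},$$

which gives the first bound.

The diagonal operator $f=e^{2\pi ia/D}$ commutes with the field term $V=\frac12\sum_ih_i\sigma^z_i$ and raises $p$ by one modulo $D$. For $1\le k\le D/4$, let $\Pi_k$ project onto $p\ge D-k$, and let $\Pi_k'$ project onto $p<k$. Then

$$[H,f^k]=\frac{gk}Df^k-g\,\Pi_k'f^k\Pi_k .$$

The left side has zero expectation in an eigenstate, so

$$|\langle\psi|f^k|\psi\rangle|\le\frac Dk\,\|\Pi_k'\psi\|\,\|\Pi_k\psi\| .$$

Every plane wave satisfies $\|(H-gp/D)|p\rangle\|=\|V\|_2$. Chebyshev's inequality then bounds both of the sums

$$\sum_{E_\psi\le g/2}\|\Pi_k\psi\|^2,\qquad\sum_{E_\psi>g/2}\|\Pi'_k\psi\|^2$$

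by $16k\|V\|_2^2/g^2$. Both projectors have rank $k$, and $\mathbb E\|V\|_2^2\le L/12$. Applying Cauchy–Schwarz to each half of the spectrum gives

$$\mathbb E\,\frac1D\sum_\psi|\langle\psi|f^k|\psi\rangle|\le\frac{8\,\mathbb E\|V\|_2}g\le\frac{3\sqrt L}g=:\epsilon .$$

Complex conjugation gives the same bound for $f^{-k}$.

On the ring, $\sigma^z_L$ equals $+1$ on one arc and $-1$ on the rest. Hence $\sigma_L^z-\bar\sigma_L=\sum_{k\ne0}c_kf^k$, with $|k|\le D/2$ and $|c_k|\le1/|k|$. The terms with $|k|>k_0$ have total $\|\cdot\|_2$ norm at most $\sqrt{2/k_0}$. Since $|\langle\sigma^z_L\rangle-\bar\sigma_L|\le2$, we obtain

$$\mathbb E\,\mathrm{Var}_L\le4\epsilon(1+\ln k_0)+2\sqrt{2/k_0}.$$

Choose $k_0=\min\{\lceil1/\epsilon\rceil,\lfloor D/4\rfloor\}$. The cases $\epsilon\ge1$ and $D<4$ are trivial. ∎

Now take $g^2=N/\ln N$. Then $\Gamma_m\le Cm\lambda^{-m}$, which is at most $C'\alpha^{2m}$ whenever $\alpha^2\lambda>1$. Even so, $\mathrm{Var}_L$ is small for every $L\le cN/\ln N$. If the constraint alone does not fix the last spin, it follows that

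$$\phi\ge c\,\lambda^{L_{\rm th}}/L_{\rm th}^2 .\tag{11}$$

The choice $g=L_{\rm th}$, which is the bandwidth of an ordinary local bath, still gives $\phi\ge cL_{\rm th}$.

Equations (10) and (11) locate the threshold exactly. Among couplings that decay as $\alpha^m$, the largest possible avalanche ratio is bounded for $\alpha<\lambda^{-1/2}$ and grows at least exponentially with $L_{\rm th}$ for $\alpha>\lambda^{-1/2}$. The coupling in Theorem 2 is engineered and depends on $L$. We do not claim that every coupling above the threshold causes an avalanche.

## IV. Absence of avalanches in strongly constrained models

We now return to the microscopic chains of Eq. (2). Here the couplings do not decay, and we assume nothing about the existence of LIOMs.

A configuration of Model III consists of a run of ones, a single domain wall, and a frozen pattern. The wall erases the pattern when it advances and can write a new pattern when it retreats. The energy cost of erasing a given pattern is a random walk in the wall position. It eventually exceeds the kinetic energy, for any $J$.

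**Theorem 3.** Consider the constraint of Model III. Suppose that $K$ flips at most one spin at a time and that $\|K\|\le W$, with $W\ge1$. There are absolute constants such that, with $\xi=C'(W+\ln N)^2$,

$$\mathbb E(1-M_x)\le C\xi^2e^{-x/\xi}\quad(x\le L-2),\qquad \mathbb E\,\mathrm{Var}_L\ge c-C\xi^2e^{-L/\xi}.$$

The proof is in Appendix B. No configuration has more than 20 flippable spins, so the first term of Eq. (2) has norm at most $10\max|J_i|$. The theorem therefore covers every $J$ and every finite bath, even a bath that couples with equal strength to all the $\sigma^x_i$. The bath of Ref. [13] is a weakly disordered segment of the same chain. It corresponds to $N=1$, and $\xi$ does not depend on the length of the segment.

The closest earlier result concerns a different chain, in which a domain wall also explores a tree of configurations [18]. The bound proved there requires strong disorder and grows with time and system size. Bottlenecks in constrained Hilbert spaces are also known to make thermalization exponentially slow [19]. Theorem 3 holds at infinite time, at any disorder strength, and uniformly in $L$.

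Model IV belongs to a class that we can treat in full.

**Theorem 4.** Consider Eq. (2) for any constraint with polynomially bounded $d_L$. Suppose that $H_c$ acts on the bath and the first $n$ spins and flips only the first spin. The norms of $H_B$ and $H_c$ are arbitrary. If $\ln N\le L^{1/6}$, then

$$\mathbb E(1-M_x)\le CL^{-1/6}\qquad(r<x\le L-r),$$

where $r$ and $C$ depend only on the constraint and on $\max|J_i|$.

The proof is in Appendix C. In both theorems the constraint limits the number of domain walls, and the random field then pins them.

## V. Eigenstates versus Lindblad master equation analysis

The PXP model and Models I and II have a finite density of flippable spins, so Section IV does not apply to them. For these chains we relate the eigenstate diagnostic to the Lindblad rate. Reference [13] compared the two numerically.

Write $H=H_S+H_B+H_c$, where $H_S$ is the isolated chain. Let $O$ be a Hermitian operator on the chain, possibly depending on the fields, with $[H_S,O]=0$ and $\|O\|_2=1$. Set

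$$\Gamma=\|[H_c,O]\|_2^2,\qquad a=\frac1D\operatorname{tr}\big[O(\sigma_L^z-\bar\sigma_L)\big].$$

If $O$ is the normalized time average of $\sigma^z_L-\bar\sigma_L$ under $H_S$, then $a^2$ is the value of $\mathrm{Var}_L$ without the bath.

For $H_c=\sum_\mu B_\mu\otimes L_\mu$ with Hermitian $L_\mu$, the Lindblad decay rate of $O$ at unit coupling is $\frac12\sum_\mu\|[L_\mu,O]\|_2^2$. By Cauchy–Schwarz, $\Gamma$ is at most $2\sum_\mu\|B_\mu\|^2$ times this rate. When $O$ is the slowest mode at weak coupling, the rate is the gap computed in Refs. [9,10,13].

**Theorem 5.** For any Hamiltonian of the form (1) and any $\gamma>0$,

$$\mathbb E\,\mathrm{Var}_L\ge\mathbb E\,a^2-\mathbb P(\Gamma>\gamma)-4(D^2\gamma)^{1/4}.$$

*Proof.* We first show that relaxation stops at times of order $D$. Write $\sigma=\sigma^z_L$ and vary $h_L$. The eigenvalues $E_k$ can be labeled analytically. Define

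$$\Phi=\sum_{k<l}|E_k-E_l|=\sum_k\nu_kE_k,\qquad\nu_k=\sum_l\operatorname{sgn}(E_k-E_l),\qquad\chi=\sum_{E_k\neq E_l}\frac{|\sigma_{kl}|^2}{|E_k-E_l|}.$$

Away from finitely many crossings, the second-order perturbation formula gives

$$\Phi''=\frac14\sum_{E_k\ne E_l}\frac{\nu_k-\nu_l}{E_k-E_l}|\sigma_{kl}|^2\ge\frac\chi2 ,$$

because $\nu_k-\nu_l\ge2$ when $E_k>E_l$. At a crossing $\Phi'$ can only jump upward, and $|\Phi'|\le D^2/2$ everywhere. Hence $\int\chi\,dh_L\le2D^2$, and $\mathbb E\chi\le5D^2$.

Let $F$ multiply the component of an operator at frequency $\omega$ by $4\eta^2/(4\eta^2+\omega^2)$. Put $A=\sigma-\bar\sigma_L$ and $v_\eta=\operatorname{tr}(A\,FA)/D$. The multiplier is at most $\eta/|\omega|$, so

$$\mathbb E(v_\eta-\mathrm{Var}_L)\le\eta\,\mathbb E\chi/D\le5\eta D .$$

The rest is an approximate form of Mazur's bound [20]. The multiplier of $1-F$ is at most $|\omega|/(4\eta)$, and $[H,O]=[H_c,O]$. Therefore

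$$|a|\le\|FA\|_2+\|(1-F)O\|_2\le\sqrt{v_\eta}+\frac{\sqrt\Gamma}{4\eta}.$$

Since $|a|\le1$, this implies $v_\eta\ge a^2-\sqrt\Gamma/(2\eta)$. Use this bound when $\Gamma\le\gamma$ and $v_\eta\ge0$ otherwise, and choose $\eta^2=\sqrt\gamma/(10D)$. ∎

Suppose that $\Gamma\le e^{-\kappa L}$ with probability tending to one, where $\kappa>2\ln\lambda$. Then both error terms vanish as $L\to\infty$, for every finite bath. For $\lambda=2$ this is the $4^{-L}$ criterion. In Refs. [9,10] that exponent comes from a bath growing in two directions. Here it arises because the golden rule is not assumed.

## VI. Conclusion and outlook

We have shown that avalanches in constrained LIOM chains are controlled by the product $\alpha^2\lambda$. When it is below one, the influence of every finite bath decays exponentially. When it is above one, the avalanche ratio can be exponentially large in the bath size. Models III and IV are localized at all couplings and are stable against finite baths.

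The threshold $\lambda^{-1/2}$ rises as the constraint becomes stronger. At equal decay per site, constraints therefore enlarge the region of guaranteed stability. This suggests that the strong response of Model II in Ref. [13] reflects slowly decaying couplings or finite-size effects.

Two questions remain open. We have not proved that the microscopic PXP model or Models I and II satisfy the decay condition of Section V. We also have not shown that one fixed bath thermalizes an infinite chain above the threshold.

## Appendix A: Proof of the averaging lemma

Write the coefficients of the $n_i$, $i\in I$, as $t+\delta_i$, with one $\delta_i$ equal to zero. The joint density is bounded, $|t|\le1$ and $|\delta_i|\le2$. It therefore suffices to bound the integral over $t$ for $H(t)=A+t\mathcal N$, where $\mathcal N=\sum_{i\in I}n_i$. On the range of $\mathcal N$ we have $1\le\mathcal N\le|I|$, and inverse powers of $\mathcal N$ are taken on this range.

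(a) The eigenvalues are analytic in $t$. Except at finitely many $t$, each eigenprojector $\Pi$ satisfies $\Pi\mathcal N\Pi=E'(t)\Pi$. With $I=\{x\}$, this proves the claim made after Eq. (3).

Constant eigenvalue branches have $\mathcal N\psi=0$ and do not contribute. All other branches are strictly increasing, so the finitely many poles of $u$ that occur in our applications are met with probability zero. On these branches set $\nu=E'(t)$ and $\zeta=\mathcal N^{1/2}\psi/\sqrt\nu$.

Fix a generic $E$, and collect all pairs $(t,\psi)$ with eigenvalue $E$. The corresponding vectors $\zeta$ are orthonormal. For equal $t$ this follows from $\Pi\mathcal N\Pi=\nu\Pi$. For different $t$ it follows from $(t-t')\langle\psi|\mathcal N|\psi'\rangle=0$.

Put $q_\zeta=\|R\mathcal N^{-1/2}\zeta\|^2\le1$ and $y_\zeta=\|u(E)^\dagger\mathcal N^{-1/2}\zeta\|^2$. Then $\|R\psi\|^2=\nu q_\zeta$ and $\|u^\dagger\psi\|^2\le|I|y_\zeta$. After the change of variables $dE=\nu\,dt$, the integral over $t$ is at most

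$$\int dE\sum_\zeta q_\zeta\min\{1,|I|y_\zeta\}\le\int dE\,\min\Big\{\sum_\zeta q_\zeta,\ |I|\sum_\zeta y_\zeta\Big\}.$$

By Bessel's inequality, the two sums are at most $\operatorname{rank}R$ and $\|u(E)\|^2_{\rm HS}$.

(b) Choose $t_0$ with $H(t_0)-E$ invertible, and let $X=\mathcal N^{1/2}(H(t_0)-E)^{-1}\mathcal N^{1/2}$. The resolvent identity gives

$$\mathcal N^{1/2}(H(t)-E)^{-1}\mathcal N^{1/2}=X[1+(t-t_0)X]^{-1}.$$

Diagonalizing the Hermitian matrix $X$ shows that $\langle a|(H(t)-E)^{-1}|b\rangle=\sum_kc_k/(t-t_k)$, with real $t_k$ and $\sum_k|c_k|\le1$.

For positive $c_k$, Boole's identity states that such a sum exceeds $y$ in modulus on a set of measure $2\sum_kc_k/y$. Splitting complex $c_k$ into four positive parts gives measure at most $C/y$. The square root of the modulus therefore has a bounded integral over $|t|\le1$. ∎

## Appendix B: Localization of Model III

We represent a constraint by a directed graph. Its vertices are the words of length $n-1$, its edges are the allowed words, and configurations are paths.

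The growth rates in Table I follow from the Perron–Frobenius theorem for the dominant component of this graph. In that component of Model I, ones are separated by at least two zeros, so $\lambda^3=\lambda^2+1$. In that of Model II, all runs have length two or three, so $\lambda^3=\lambda+1$.

### 1. Configurations

The allowed words of Model III are

00001, 00010, 00011, 00100, 00101, 01001, 01010, 01011, 01100, 01101, 01111, 10000, 10010, 10011, 10100, 11000, 11001, 11010, 11011, 11100, 11101, 11110, 11111.

The graph has the following structure.

- The vertex 1111 has a loop. Otherwise it is entered only from 0111, which has no predecessor.
- All other cycles lie in $\mathcal B=\{0010,0100,1001,0101,1010\}$. They have lengths 3 and 5, so $\lambda^5=\lambda^2+1$. Paths in $\mathcal B$ contain neither 11 nor 000.
- The only exits from $\mathcal B$ lead to 0011 and 1011, which have no successors.
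- A path visits at most five of the remaining vertices, as in $1110\to1100\to1000\to0000\to0001$.

For a configuration $c$, let the wall position $w(c)$ be the last site of the last occurrence of 1111, or zero if there is none. Then:

(i) $c_i=1$ for $2\le i\le w$, and any four consecutive sites beyond $w$ contain a zero.

(ii) All flippable sites lie in $[1,5]\cup[w-3,w+9]\cup\{L-1,L\}$.

(iii) A flip changes $w$ by at most 8.

Statement (i) is immediate. For (ii), a flip at $6\le i\le w-4$ would make the path leave 1111 and return to it. For $w+10\le i\le L-2$, both the old and the new path lie in $\mathcal B$ from site $i-1$ to site $L-1$. One of them reads 010 around $i$, so the other would read 000. For (iii), one flip cannot destroy both of two adjacent blocks 1111.

### 2. Nested subspaces

By (i), the fraction of configurations with $w>x/4$ is at most $C\lambda^{-x/4}$. In Eq. (4) we may therefore fix $v=|s\rangle\otimes|b\rangle$ with $w(s)\le x/4$. We may also assume $x\ge\xi\ge42$, since the bound is trivial otherwise. The field energy is $V(c)=\sum_ih_i(s_i-c_i)$.

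For $w(s)+10\le y\le L-2$, let $P_y$ project onto the configurations that agree with $s$ on $(y,L-2]$. Let $G_y$ and $T_y$ be the operators of Eq. (5), and define

$$u_y(E)=T_yG_y(E)v,\qquad S_y=\sum_{i\le y}h_i(s_i-1).$$

Both are determined by the fields on the sites $i\le y$ and the last two sites. We denote this information by $\mathcal F_y$.

By (i) and (ii), a flip that leaves $P_y$ starts from a configuration with $w>y-10$ and acts on a site in $(y,y+12]$. Let $Y_y$ be the set of configurations in $P_y$ with $w>y-10$. It has at most $2^{13}$ elements, and $|V-S_y|\le13$ on it.

Let $X_y$ be the set of configurations reached on leaving $P_y$. It has at most $20\cdot2^{13}$ elements and supports $u_y$. Its elements are $I_y$-flipped, where $I_y=(y,y+20]\cap[1,L-2]$.

### 3. Crossing one block

Let $\ell\ge1$ be an integer to be fixed below. Set $b_0=10(\ell+4)$ and $y'=y+b_0\le L-3$. Since $X_y$ lies in $P_{y'}$, the resolvent identity gives

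$$u_{y'}=-T_{y'}G_{y'}u_y,\qquad\|u_{y'}\|\le Z\|u_y\|,\qquad Z=W\|1_{Y_{y'}}G_{y'}1_{X_y}\| .$$

Let $F_k$ be the set of configurations reachable from $Y_{y'}$ by at most $k$ flips inside $P_{y'}$. Then $|F_k|\le2^{13}21^k$. On $F_\ell$ we have $w>y+30$ and $|V-S_y|\le64\ell$. In particular $F_\ell$ is $I_y$-flipped. It is also disjoint from $X_y$, on which $w\le y+11$.

The square root of a matrix norm is at most the sum of the square roots of the moduli of its entries. Lemma 1(b) therefore gives, for $k\le\ell$,

$$\mathbb E\big[\|1_{F_k}G_{y'}1_{X_y}\|^{1/2}\,\big|\,\mathcal F_y\big]\le C_0N^2\,21^k ,\tag{B1}$$

with an absolute constant $C_0\ge e$. We now choose

$$\ell=\lceil\ln(C_0N^2\sqrt W)\rceil,\qquad A=1202,\qquad\Lambda=21^2e^{2A}W,\qquad B=\Lambda+64\ell .$$

Note that $b_0\le50\ell\le B\le C(W+\ln N)$. Equation (B1) with $k=0$ gives $\mathbb E[Z^{1/2}|\mathcal F_y]\le e^\ell$.

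We call the block a *barrier* at energy $E$ if $|S_y-E|\ge B$. In that case $|V-E|\ge\Lambda$ on $F_\ell$. Any vector $\varphi$ in the range of $G_{y'}1_{X_y}$ satisfies $(V-E)\varphi=-K\varphi$ there, so

$$\|1_{F_k}\varphi\|\le(W/\Lambda)\,\|1_{F_{k+1}}\varphi\|\qquad(k<\ell).\tag{B2}$$

Iterating Eq. (B2) and using Eq. (B1) with $k=\ell$ gives $\mathbb E[Z^{1/2}|\mathcal F_y]\le e^{\ell-A\ell}$ for a barrier.

### 4. Most blocks are barriers

Fix $y$ with $x-1\le y\le L-3$. Take $q=\lfloor y/(2b_0)\rfloor$ consecutive blocks ending at $y$. The first one starts at $y_0\ge y/2\ge w(s)+10$. Let $\mathcal G$ be the event that, for every real $E$, at least half of these blocks are barriers.

By (i), the increment of $S$ across $k$ blocks is a sum of at least $\lfloor kb_0/4\rfloor$ independent uniform variables. Its density is at most $C/\sqrt{kb_0}$.

Divide the blocks into groups of $p=\lceil C_1B^2/b_0\rceil$, and fix an integer $E$. Given the fields before a group, the expected fraction of its starting points with $|S-E|\le B+1$ is at most $1/p+CB/\sqrt{pb_0}$. This is at most $1/4$ for large $C_1$.

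By the Azuma–Hoeffding inequality, the average of this fraction over the complete groups exceeds $3/8$ with probability at most $e^{-cy/B^2}$. For large $C'$ in the definition of $\xi$, the leftover blocks make up at most $1/8$ of the total. A union bound over the integers $|E|\le y+B+1$ gives

$$\mathbb P(\mathcal G^c)\le C(y+B)e^{-cy/B^2}.\tag{B3}$$

Whether a block is a barrier is known at its starting point. Hence $\|u\|^{1/2}$, divided by the product of the preceding factors $e^\ell$ or $e^{\ell-A\ell}$, is a supermartingale. On $\mathcal G$ this product is at most $e^{-600q\ell}\le e^{-3y}$, because $q\ell\ge y/200$. Thus, for almost every $E$,

$$\mathbb E\big[1_{\mathcal G}\|u_y(E)\|^{1/2}\big]\le e^{-3y}\,\mathbb E\|u_{y_0}(E)\|^{1/2}.\tag{B4}$$

### 5. Eigenstates

Let $R_y=P_{y+1}-P_y$. Both $R_y$ and $P_y$ have rank at most $D_*=N2^{y+2}$. Equation (5) gives $\langle v|\psi\rangle=-u_y(E_\psi)^\dagger\psi$. The event $\mathcal G$ does not involve the fields in $I_y$, so Lemma 1(a) yields

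$$\mathbb E\sum_\psi|\langle v|\psi\rangle|^2\|R_y\psi\|^2\le\mathbb P(\mathcal G^c)+C\int dE\ \mathbb E\big[1_{\mathcal G}\min\{D_*,\|u_y\|^2\}\big].$$

Put $E_1=y+2+W$, which bounds $\|P_yHP_y\|$. We split the integral in two.

- For $|E|\le2E_1$, bound the minimum by $D_*^{3/4}\|u_y\|^{1/2}$. Also use $\|u_{y_0}\|^{1/2}\le\sqrt W\sum_k|E-E_k|^{-1/2}$, where the sum runs over the at most $D_*$ poles of $G_{y_0}$.
- For $|E|>2E_1$, bound the minimum by $(2W/|E|)^{3/2}\|u_y\|^{1/2}$. Also use $\|u_{y_0}\|\le2W/|E|$.

By Eq. (B4), the integral is at most $CE_1D_*^2e^{-3y}\le Ce^{-y}$.

Finally, $n_x\le\sum_{y=x-1}^{L-3}R_y$. Summing over $y$ and using Eqs. (B3) and (4) proves the first bound of Theorem 3.

For the last spin, let $\Pi_+$ and $\Pi_-$ project onto the words 0101 and 1010 at the sites $L-5,\dots,L-2$. The graph forces the last two spins to be 00 and 01, respectively. Hence $\sigma^z_L=\pm1$ on the range of $\Pi_\pm$. Since $\mathcal B$ is strongly connected and aperiodic, $\operatorname{tr}\Pi_\pm\ge c_0D$ for large $L$.

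Write $p_\pm=\langle\psi|\Pi_\pm|\psi\rangle$ and $\delta=\sum_{i=L-5}^{L-2}(1-M_i)$. Comparing two independent measurements, as in Eq. (4), shows that the eigenstate average of $4p_\pm(1-p_\pm)$ is at most $\delta$. For each sign, a fraction at least $c_0-\delta$ of the eigenstates therefore has $p_\pm\ge3/4$, and so $\pm\langle\sigma^z_L\rangle\ge1/2$. It follows that $\mathrm{Var}_L\ge c_0^2-2\delta$, which proves the second bound. ∎

## Appendix C: Localization of models with polynomial dimension

If two different cycles of the graph share a vertex, then $d_L$ grows exponentially. So the cycles are disjoint, and a path that leaves one never returns to it. In Model IV a path can visit the cycles with periodic words 1, 110, 0 and 100 in this order, which gives $d_L\asymp L^3$.

A configuration is specified by one of finitely many routes through the graph and by the number of turns on each cycle. For large $L$, a route with $p$ cycles contributes either no configurations or $\asymp L^{p-1}$ of them. Let $p$ be the largest value that occurs at length $L$. The passages between successive cycles are the domain walls.

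Set $\rho=\lfloor L^{2/3}\rfloor$. Confining one wall position, or one separation of walls, to $O(\rho)$ values leaves $O(\rho L^{p-2})$ configurations. Up to a fraction $O(\rho/L)$, we may therefore assume that $s$ visits $p$ cycles and that its walls are farther than $3\rho$ from each other, from the ends and from $x$.

Choose $r$ larger than the number of vertices plus $2n$. A spin can flip only within distance $r$ of a wall or an end, since any other flip would make the path leave a cycle and return.

Take a window of radius $\rho$ around each wall of $s$ and a window of length $r$ at each end. Let $P$ project onto the configurations that agree with $s$ outside these windows. By maximality of $p$, these configurations visit no additional cycle. Each wall window thus contains exactly one wall, between the fixed periodic sequences $a$ and $a'$ that continue $s$ from the left and from the right.

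The range of $P$ is a tensor product over the windows, with the bath included in the left end window. The operator $PHP$ is a sum of terms, one on each factor. Let $W$ bound the norm of the first term of Eq. (2) and of its part in each window. It can be chosen independently of $L$. The operator $T=(1-P)HP$ acts only when a wall is within $O(r)$ of an edge of its window, and it flips a site within $O(r)$ of that edge.

Since the cycles are disjoint, $a$ and $a'$ differ somewhere in every $n-1$ consecutive sites. When a wall is at an edge, the field energy of its window is therefore a sum of at least $c\rho$ independent terms $\pm h_i$, up to an error $O(r)$.

Set $\Lambda=\rho^{1/4}$. Except with probability $O(\Lambda/\sqrt\rho)=O(L^{-1/6})$, all these sums exceed $2\Lambda$ in modulus. For large $L$, the field energy of the window then exceeds $\Lambda$ in modulus within $\ell=\lfloor\Lambda/2\rfloor$ flips of an edge configuration.

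On this event, consider the product eigenvectors $\varphi$ of $PHP$ whose wall factors all have energy in $[-\Lambda/2,\Lambda/2]$. The iteration in Eq. (B2) gives

$$\|T\varphi\|\le\epsilon:=pW(2W/\Lambda)^\ell .$$

Let $v'$ be the projection of $v$ onto the span of these eigenvectors. Chebyshev's inequality in each wall window gives

$$\|v-v'\|^2\le p(2W/\Lambda)^2=O(L^{-1/3}).$$

The vector $u(E)=TG_P(E)v'$ satisfies $\|u(E)\|^2\le\sum_\varphi\epsilon^2/(E-E_\varphi)^2$. Let $I$ consist of $x$ and the boundedly many sites that $T$ can flip. These sites lie outside the windows, so neither $u$ nor the event above depends on their fields. Equation (5), Lemma 1(a) with $R=n_x$, and Eq. (6) give

$$\mathbb E_I\sum_\psi|\langle v'|\psi\rangle|^2\|n_x\psi\|^2\le C\epsilon D^{3/2}.$$

This is smaller than any power of $1/L$, because $\ln(1/\epsilon)\ge cL^{1/6}\ln L$ and $\ln D\le L^{1/6}+C\ln L$. The same sum with $v$ in place of $v'$ is at most twice this quantity plus $2\|v-v'\|^2$. Inserting these bounds into Eq. (4) proves Theorem 4. ∎
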